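# Critical coupling in synchronization of large diluted neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical coupling for synchronization of two identical neural networks with random diluted synapses when their size $N$ is large. For global coupling we prove that $1-\varepsilon_c\sim[9\pi/(\beta^2\sigma^2Nd)]^{1/4}$, where $d$ is the linking degree, $\beta$ the inverse temperature and $\sigma^2$ the variance of the weights. The critical intensity therefore tends to $1$, and not to the maximum $0.88$ inferred from simulations. For partial coupling the critical fraction also tends to $1$. In fully linked Gaussian networks we find the exact phase boundary, which is set by a Poisson sum and differs from the mean-field prediction. Synchronization is decided within a time window that grows as a power of $Nd$.

---

The synchronization of coupled chaotic systems goes back to Fujisaka and Yamada [1] and to Pecora and Carroll [2]. It also occurs when the coupled elements are themselves large systems, such as cellular automata, Kauffman networks [3] and random neural networks [4]. Li, Chen and Wang [5] diluted the synapses in the model of [4] and measured the critical coupling intensity of two networks. At full linking they fitted $\varepsilon_c=A+Be^{-1/(CN)}$ and inferred a maximum $0.88\pm0.044$ as $N\to\infty$. They left open the same limit for the critical fraction of coupled neurons. Later simulations examined the role of the degree distribution [6].

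Mean-field theory predicts the Lyapunov exponents of a single network at fixed gain [7,8], and is rigorous over a fixed number of steps [9]. General error bounds for iterations with a random matrix deteriorate at least exponentially with the number of steps [10], although polynomially many steps have been reached for particular inference algorithms [11]. These theorems do not cover the model of [5]. Its weights are not normalized, so the gain diverges with $N$. Near the transition only a vanishing fraction of the neurons carries the difference between the networks, and this difference must be followed while it is exponentially small. Here we overcome these difficulties and obtain both large-$N$ limits.

We consider two networks $x^1,x^2\in[0,1]^N$ with the parallel dynamics of [5],

$$
x_i^l(t+1)=(1-\varepsilon\xi_i(t))\,\Theta(h_i^l(t))+\varepsilon\xi_i(t)\,\Theta(h_i^1(t)+h_i^2(t)),\qquad h^l=Wx^l. \tag{1}
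$$

Here $\Theta(r)=[1+\tanh\beta r]/2$ with $\beta>0$ fixed, and $W_{ij}=C_{ij}J_{ij}$. The variables $C_{ij},\xi_i(t)\in\{0,1\}$ equal $1$ with probabilities $d$ and $p$ respectively, so $p=1$ is global coupling. All $C_{ij},J_{ij},\xi_i(t)$ are independent. We make three assumptions.

- The $J_{ij}$ have a fixed law with mean $0$, variance $\sigma^2$, a bounded density, and $Ee^{c|J|}<\infty$ for some $c>0$. Gaussian weights and the uniform weights of [4] qualify.
- The mean number of links $K=Nd$ satisfies $K/(\ln N)^{100}\to\infty$. Any fixed $d>0$ qualifies.
- The initial states are independent of $W$ and $\xi$. The empirical covariance matrix of the pairs $(x_j^1(0),x_j^2(0))$ has both eigenvalues at least $\nu_0>0$. For independent uniform initial values this holds with probability tending to one.

The degree of synchronization is measured by the dispersion of [5],

$$
D(t)=\tfrac14\sum_j[x_j^1(t)-x_j^2(t)]^2. \tag{2}
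$$

We say that the networks synchronize within a window $T=T(N)$ if $D(T)\to0$ in probability. The natural variables are

$$
g=\beta\sigma\sqrt K,\qquad \eta^2=1-p+p(1-\varepsilon)^2,\qquad \chi=\frac{\eta^2g}{3\sqrt\pi},\qquad z_t=4\beta^2\sigma^2d\,D(t). \tag{3}
$$

With $Z$ standard normal, define

$$
\Psi(z)=3E\big[\sqrt z\,Z\coth(\sqrt z\,Z)-1\big]=6\sum_{k\ge1}E\frac{zZ^2}{zZ^2+k^2\pi^2}. \tag{4}
$$

The function $\Psi$ is increasing, and $\Psi(z)/z$ decreases strictly from $1$ to $0$. Also $\Psi(z)=z-z^2/5+O(z^3)$ and $\Psi(z)\asymp z/(1+\sqrt z)$. Throughout, $c$ and $C$ are positive constants independent of $N$, and $\asymp$ means equality up to such constants.

**Theorem 1.** *Fix $p$, let $\varepsilon$ depend on $N$ in any way with $\eta>0$, and put $T=\lfloor K^{1/100}\rfloor$. With probability tending to one, $z_{t+1}\asymp\chi\Psi(z_t)$ for all $t<T$. If $\eta\to0$, then moreover*

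$$
z_{t+1}=(1+o(1))\,\chi\Psi(z_t)\qquad\text{uniformly for }2\le t<T. \tag{5}
$$

*Consequently, with probability tending to one:*

*(a) If $\limsup\chi<1$, then $T^{-1}\ln[D(T)/D(0)]=\ln\chi+o(1)$, and the networks synchronize.*

*(b) If $\liminf\chi>1$, then $z_t\ge c\chi^2$ for all $t\le T$, and $z_t\le C\chi^2$ for $\ln K\le t\le T$.*

*(c) If $\chi\to\chi_0\in(1,\infty)$, then $z_t\to z_*$ uniformly for $\ln K\le t\le T$, where $z_*$ is the positive root of $z=\chi_0\Psi(z)$.*

For global coupling the transition is thus sharp, and lies at

$$
1-\varepsilon_c=(1+o(1))\left(\frac{9\pi}{\beta^2\sigma^2Nd}\right)^{1/4}. \tag{6}
$$

Size and linking degree enter only through $Nd$, and the weights only through their variance. The transition is continuous, with $z_*\sim5(\chi_0-1)$. For every fixed $\varepsilon<1$, part (b) gives $D(t)\ge cN$ throughout the window. Equation (6) is what a formal large-gain extrapolation of the mean-field exponent [7] suggests. We shall see that the same extrapolation fails for partial coupling.

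As an illustration, take $\beta=10$ and the weights of [4], uniform on $[-1,1]$; the weight law is not specified in [5]. The leading term of (6) is then $0.96(Nd)^{-1/4}$. It gives $\varepsilon_c\approx0.83$ at $Nd=1000$, where the fit of [5] gives $0.82$, and it passes $0.88$ only near $Nd=4100$.

We now prove Theorem 1. Absorbing $\sigma$ into $\beta$, we set $\sigma=1$. Write $\langle f,f'\rangle=N^{-1}\sum_jf_jf_j'$, with norm $\|\cdot\|$, and use $|\cdot|$ for the Euclidean norm. Put

$$
m=\tfrac12(x^1+x^2),\qquad \delta=x^1-x^2,\qquad \hat\delta=\delta/\|\delta\|,\qquad y=\beta Wm,\qquad u=\beta W\delta,
$$

so that $z_t=g^2\|\delta(t)\|^2$. With $\theta(y)=(1+\tanh y)/2$, Eq. (1) becomes

$$
m_j(t+1)=\mu_{\varepsilon\xi_j(t)}(y_j,u_j),\qquad \delta_j(t+1)=(1-\varepsilon\xi_j(t))\,\Delta(y_j,u_j), \tag{7}
$$

where

$$
\mu_\varepsilon=\varepsilon\theta(2y)+\tfrac{1-\varepsilon}2\big[\theta(y+\tfrac u2)+\theta(y-\tfrac u2)\big],\qquad
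\Delta=\theta(y+\tfrac u2)-\theta(y-\tfrac u2)=\frac{\sinh u}{\cosh2y+\cosh u}.
$$

The last expression yields

$$
|\Delta|\asymp\min(1,|u|)\,e^{-(2|y|-|u|)_+},\qquad \int\Delta^2\,\mathrm dy=u\coth u-1. \tag{8}
$$

We first study one neuron with Gaussian fields. Let $v_0=\min(\nu_0/2,1/5)$. Call $(a,b,s)$ *admissible* if $a,b\in\mathbb R^n$, $|a|\le1$, $|b|=1$, $0<s\le g$, and $v:=|a|^2-(a\cdot b)^2\ge v_0$. For a standard normal vector $Z\in\mathbb R^n$ put

$$
y=g\,a\cdot Z,\qquad u=s\,b\cdot Z,\qquad \omega^2=\frac{\Psi(s^2)}{3\sqrt\pi\,g}\asymp\frac{\min(1,s)^2(1+s)}g,\qquad \hat\Delta=\frac\Delta\omega .
$$

**Lemma 1.** *The following hold for large $g$, uniformly over admissible triples and over $\mu=\mu_\varepsilon$, $0\le\varepsilon\le1$.*

*(i) $E\mu=1/2$, $E\hat\Delta=0$, $E\hat\Delta^2\asymp1$, and $E\hat\Delta^{2k}\le k!\,C^kg^{k-1}$ for $k\ge1$.*

*(ii) If $s=o(g)$, then $E\mu^2\to1/2$ and $E|\hat\Delta|\to0$. If also $a\cdot b\to0$ and $|a|^2\to1/2$, then $E\hat\Delta^2\to1$.*

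*(iii) Fix $\nu>0$ with $\nu^2\le v_0/2$. Suppose that $y=y_0+\nu gZ'$, where $Z'$ is standard normal and independent of the Gaussian pair $(y_0,u)$. Then for all real $\alpha,\gamma$,*

$$
E\operatorname{Var}(\alpha\mu+\gamma\hat\Delta\mid y_0,u)\ge c\nu(\alpha^2+\gamma^2),
$$

*where $c$ does not depend on $\nu$.*

*Proof.* Reversing the signs of $y$ and $u$ sends $\mu$ to $1-\mu$ and $\Delta$ to $-\Delta$. This gives the two means.

Put $\zeta=u/s$. Given $\zeta$, the field $y$ is normal with mean $g(a\cdot b)\zeta$ and variance $g^2v$. Its density $P(y|\zeta)$ is at most $C/g$ everywhere, and at least $c/g$ when $|\zeta|\le1$ and $|y|\le3g$. By (8),

$$
\int|\Delta|^k\,\mathrm dy\le C^k\min(1,s)^k(1+s)(1+|\zeta|)^{k+1}.
$$

This gives the upper bounds in (i), and also $E|\hat\Delta|\le C\sqrt{(1+s)/g}$. The lower bound on $E\hat\Delta^2$ comes from the region $1/2\le|\zeta|\le1$, $|y|\le1+|u|/2$, where $|\Delta|\ge c\min(1,s)$.

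If $s=o(g)$, then $\mu-1_{y>0}\to0$ in probability, so $E\mu^2\to1/2$. Let $\phi_k$ be the standard normal density on $\mathbb R^k$. By (8), $3\Delta^2\phi_1(\zeta)\,\mathrm dy\,\mathrm d\zeta/\Psi(s^2)$ is a probability measure. It is tight in the variables $(y/(1+s),\zeta)$, uniformly in $s$. The quantity $E\hat\Delta^2$ is the average of $\sqrt\pi\,gP(y|\zeta)$ against this measure. Under the hypotheses of (ii) that function is bounded and tends to $1$ on compact sets of these variables. This proves (ii).

For (iii), put $\ell=\nu g$ and let $y'$ be obtained from $y$ by resampling $Z'$. Fix $u$ with $1/2\le|\zeta|\le1$. The conditional density of $y_0$ is at least $c/g$ on $[-3g,3g]$. Integrating over $|y_0-y|\le\ell$ shows that $(y,y')$ has density at least $c/(\ell g)$ on

$$
\Omega=\{|y|,|y'|\le2g,\ |y-y'|\le\ell\}.
$$

The conditional variance of a function is half its mean square increment from $y$ to $y'$. At fixed $u$, $\mu-1/2$ is odd in $y$ and $\Delta$ is even, so the cross term integrates to zero over $\Omega$. It suffices to show that the squared increments of $\mu$ and of $\hat\Delta$ each have integral at least $c\ell^2$ over $\Omega$.

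The function $\mu$ is a convex combination of three increasing sigmoids, one of which has weight at least $1/3$. Take $y,y'$ on opposite sides of its center, at distances between $\ell/4$ and $\ell/2$. The increment is then at least $1/4$, on a set of area $\ell^2/16$.

For $\Delta$, let $w=\min(1+|u|,\ell/2)\ge c\nu(1+s)$ and take

$$
y-|u|/2\in[1-w,1],\qquad y'-|u|/2\in[\ell/4,\ell/2].
$$

By (8) the increment is at least $c\min(1,s)$ once $\ell$ is large. The integral is therefore at least $c\ell\nu(1+s)\min(1,s)^2\ge c\ell^2\omega^2$. ∎

Next we show that the actual fields are almost Gaussian. The relevant neurons are rare, so we need densities with small relative error. We combine Cramér's tilting with the Brascamp–Lieb inequality, which has been used before to bound marginal densities of product measures [12]. In Ball's form it reads as follows. If unit vectors $n_j\in\mathbb R^k$ and numbers $c_j>0$ satisfy $\sum c_jn_jn_j^\top=I$, then for integrable $F_j\ge0$,

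$$
\int\prod_jF_j(n_j\cdot q)^{c_j}\,\mathrm dq\le\prod_j\Big(\int F_j\Big)^{c_j}.
$$

**Lemma 2.** *Let $v_j\in\mathbb R^k$ satisfy $|v_j|\le\rho$ and $\|\Sigma-I\|_{\rm op}\le\rho$, where $\Sigma=\sum v_jv_j^\top$. Let $R\ge\sqrt k$, and suppose that $\Gamma=\rho R^3+e^{-R^2}$ is small enough. For independent weights $J_j$, the sum $\sum J_jv_j$ has a continuous density $f$. For $|y|\le R$ and every $y'\in\mathbb R^k$,*

$$
f(y)=(1+O(\Gamma))\,\phi_k(y),\qquad f(y')\le2(2\pi)^{-k/2}e^{|y|^2/2-y\cdot y'}. \tag{9}
$$

*Proof.* Define $f(y)$ by integrating the joint density of the weights over the affine space $\sum J_jv_j=y$, with the usual Jacobian. Choose a basis among the $v_j$. The remaining vectors still span, because $k\rho^2+\rho<1$. So $f$ is everywhere the convolution of a bounded density with another density, and is continuous.

Let $M(w)=Ee^{wJ}$. Near zero in the complex plane, $\ln M(w)=w^2/2+O(|w|^3)$. For small real $w$, the function $\psi_w(x)=M(w+ix)/M(w)$ is the characteristic function of the tilted law. The tilted densities are bounded in $L^2$, hence so are the $\psi_w$.

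Fix a small $x_0>0$. For $|x|\le x_0$ we have $\ln|\psi_w(x)|\le-x^2(1-C|w|-C|x|)/2$. For $|x|\ge x_0$ we have $|\psi_w(x)|\le1-c$, since this holds at $w=0$ and $|\psi_w-\psi_0|\le C|w|$. Splitting the integral at $|rx|=x_0$ gives, for small $r>0$,

$$
\int|\psi_w(rx)|^{1/r^2}\,\mathrm dx\le\sqrt{2\pi}\,(1+C|w|+Cr).
$$

Put $w_j=v_j\cdot y$, so that $|w_j|\le\rho R$. Substitute $q=\Sigma^{-1/2}q'$ and apply Ball's inequality with $c_j=|\Sigma^{-1/2}v_j|^2$. Since $\sum c_j=k\le R^2$,

$$
\int\prod_j|\psi_{w_j}(v_j\cdot q)|\,\mathrm dq\le(2\pi)^{k/2}e^{C\rho R^3}. \tag{10}
$$

Fourier inversion for the tilted sum gives

$$
f(y')=e^{-y\cdot y'}\prod_jM(w_j)\;(2\pi)^{-k}\int e^{-iq\cdot y'}\prod_j\psi_{w_j}(v_j\cdot q)\,\mathrm dq ,
$$

and $\prod_jM(w_j)=e^{|y|^2/2+O(\rho R^3)}$. With (10) this proves the second bound in (9).

Now take $y'=y$. For $|q|\le3R$ the expansion of $\ln M$ shows that the integrand is $e^{-|q|^2/2+O(\rho R^3)}$. The standard Gaussian mass outside this ball is at most $e^{-2R^2}$. So the integrand and its modulus both have integral $(2\pi)^{k/2}(1+O(\Gamma))$ over the ball. Subtracting this from (10) bounds the integral outside the ball by $O(\Gamma)(2\pi)^{k/2}$, which proves the first bound. ∎

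The states of the networks depend on $W$. Following the conditioning method for Gaussian matrices [11,13], we reveal $W$ one direction at a time. Put $n=2T$ and $L=K^{1/100}$. Let $G$ be the $N\times n$ matrix with rows $G_j$ whose $k$th column is $We_k/\sqrt K$. The vectors $e_k$ are orthonormal for $\langle\cdot,\cdot\rangle$ and satisfy $|e_k|_\infty\le K^{1/3}$, and each is a measurable function of the earlier columns. We allow the procedure to stop on the basis of the earlier columns. The remaining columns are then filled with independent standard normals.

**Lemma 3.** *Fix at most $\exp(K^{1/10})$ arrays $(F_j)_{j\le N}$ of functions $F_j:[-L,L]^n\to[0,K^{3/5}]$. Let $\bar F$ be the average of $F_j(Z)$ over $j$ and over a standard normal $Z$ conditioned on this cube. With probability tending to one, all $|G_{jk}|\le L$, and every array satisfies*

$$
\Big|\frac1N\sum_jF_j(G_j)-\bar F\Big|\le K^{-1/20}(1+\bar F). \tag{11}
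$$

*Proof.* Take $\rho=K^{-1/8}$ and $R=\sqrt n\,L$, so that $\Gamma=O(K^{-2/25})$. At stage $k$ the vectors $v_j=(e_{1j},\dots,e_{kj})/\sqrt K$ satisfy $|v_j|\le\rho$. Call a set $S$ of indices *$k$-regular* if $\|\sum_{j\in S}v_jv_j^\top-I\|_{\rm op}\le\rho$. This implies regularity at earlier stages.

Hold the $e_k$ fixed, and let $S$ contain each index independently with probability $d$. Each entry of $\sum_{j\in S}v_jv_j^\top$ has the mean of the corresponding entry of $I$. Its summands and its variance are at most $K^{-1/3}$. By Bernstein's inequality,

$$
P(S\text{ is not }k\text{-regular})\le2n^2\exp(-c\rho^2K^{1/3}/n^2)\le e^{-L^2}.
$$

For regular $S$ let $f_{S,k}$ be the density of Lemma 2, computed with the $v_j$, $j\in S$, held fixed.

First condition on the sets $S_i=\{j:C_{ij}=1\}$, and proceed for as long as they are all regular. Given $k-1$ columns, the weights are distributed according to their joint density restricted to the affine space that these columns define. On that space the next column is a fixed linear function of the weights. By induction and Fubini's theorem, its conditional density is $\prod_if_{S_i,k}/f_{S_i,k-1}$, evaluated at the rows of $G$. These ratios telescope.

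Let $\mathcal E_k$ be the event that all $S_i$ are $k$-regular and that the first $k$ columns have entries in $[-L,L]$. Averaging over the independent sets $S_i$, we find that these columns have, on $\mathcal E_k$, the density

$$
\prod_iQ_k(G_{i1},\dots,G_{ik}),\qquad Q_k=E_S\big[1_{S\text{ is }k\text{-regular}}\,f_{S,k}\big]=(1+O(\Gamma))\,\phi_k .
$$

Thus the transition density for column $k$ is a product over rows of the factors $Q_k/Q_{k-1}$. Each factor equals $(1+O(\Gamma))\phi_1$ on $[-L,L]$ and has mass at most $1$.

A factor loses mass in two ways. Sets that cease to be regular cost $O(e^{-L^2})$, by the first bound in (9). Values outside $[-L,L]$ cost $O(e^{-L^2/2})$. To see this, use the second bound in (9) with $y=(G_{i1},\dots,G_{i,k-1},\pm L)$. After a stop the factors are Gaussian and have the same properties. Hence

$$
P(\mathcal E_n^c)\le CNn\,e^{-L^2/2}\to0 .
$$

Normalize each factor to mass one. The resulting law of $G$ dominates the true law restricted to $\mathcal E_n$, so we may work with it. Under this law the entries of a column are independent given the earlier columns. Their densities lie within factors $1\pm C\Gamma$ of the truncated normal density.

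Let $F_{j,k}$ be the truncated normal average of $F_j$ over its last $n-k$ arguments. With $w=K^{-2/3}$, the two sequences

$$
\prod_j\big[1\pm w(1\pm C\Gamma)^{n-k}F_{j,k}(G_{j1},\dots,G_{jk})\big],\qquad k=0,\dots,n,
$$

are nonnegative supermartingales. Therefore

$$
E\prod_j(1\pm wF_j(G_j))\le\exp\big[\pm wN(1\pm C\Gamma)^n\bar F\big].
$$

Both $n\Gamma$ and $w\max F_j$ are $o(K^{-1/20})$. By Markov's inequality, (11) fails with probability at most $2\exp(-cwNK^{-1/20})\le2\exp(-K^{1/4})$. A union bound completes the proof. ∎

*Proof of Theorem 1.* Condition on the initial states and on $\xi$, and put $\kappa_j(t)=(1-\varepsilon\xi_j(t))/\eta$. If $p=1$, then $\kappa\equiv1$. If $p<1$, then $\kappa\le C$, and Hoeffding's inequality lets us assume that $\|\kappa(t)\|\to1$ uniformly for $t<T$.

Obtain the $e_k$ by Gram–Schmidt orthogonalization of $m(0),\delta(0),m(1),\delta(1),\dots$. Stop if a vector is undefined or violates the bound $K^{1/3}$. This is allowed in Lemma 3, because the first $2t+2$ columns of $G$ determine the states at time $t+1$.

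Let $\mathcal H$ be the family of the following arrays of functions of $Z\in\mathbb R^n$:

$$
1,\qquad m_j(0),\qquad \hat\delta_j(0),\qquad \mu_{\varepsilon\xi_j(t)}(y,u),\qquad \kappa_j(t)\hat\Delta(y,u).
$$

Here $t<T$, and $(y,u)$ is given by an arbitrary admissible triple. On the cube these functions are bounded by $CR\sqrt g\le K^{0.27}$. The formula

$$
\hat\Delta=\frac s\omega\,(b\cdot Z)\int_{-1/2}^{1/2}\theta'(y+ru)\,\mathrm dr
$$

shows that they are Lipschitz in $(a,b,s)$ with constant $K^C(1+|Z|)^2$, down to $s=0$. A net of $\exp(Cn\ln K)$ triples therefore approximates them to any fixed inverse power of $K$.

Apply Lemma 3 to $(f\pm f')^2$, for $f,f'$ in the net. Removing the conditioning on the cube causes an error smaller than any inverse power of $K$. We conclude that, with probability tending to one,

$$
\langle f(G),f'(G)\rangle=\bar Eff'+O(K^{-1/20})\qquad\text{for all }f,f'\in\mathcal H, \tag{12}
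$$

where $\bar E$ averages over $j$ and $Z$. The rest of the argument is deterministic.

Fix a small constant $\nu$. We prove by induction on $t\le T$ that, for all $\tau\le t$,

$$
\delta(\tau)\ne0,\qquad \|m(\tau)\|^2-\langle m(\tau),\hat\delta(\tau)\rangle^2\ge v_0,\qquad |\hat\delta(\tau)|_\infty\le K^{3/10},
$$

and that for all real coefficients

$$
\Big\|\sum_{\tau\le t}\big(\alpha_\tau m(\tau)+\gamma_\tau\hat\delta(\tau)\big)\Big\|^2\ge\nu^2\max_{\tau\le t}(\alpha_\tau^2+\gamma_\tau^2). \tag{13}
$$

By the assumption on the initial states, the empirical variance of $\alpha m(0)+\gamma\hat\delta(0)$ is at least $\nu_0(\alpha^2+\gamma^2)/2$. Also $\|\delta(0)\|^2\ge2\nu_0$. These two facts give the case $t=0$.

Assume the claim at time $t<T$. By (13), a unit vector in the span has entries at most $nK^{3/10}/\nu\le K^{1/3}$. So the procedure has produced $2t+2$ columns without stopping. For $\tau\le t$ let $a_\tau,b_\tau$ be the coordinates of $m(\tau),\hat\delta(\tau)$ in the basis $(e_k)$, and let $s_\tau=\sqrt{z_\tau}$. These triples are admissible, and

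$$
y_j(\tau)=g\,a_\tau\cdot G_j,\qquad u_j(\tau)=s_\tau\,b_\tau\cdot G_j .
$$

By (7), $m(\tau+1)$ and $\delta(\tau+1)/(\eta\omega_\tau)$ are members of $\mathcal H$ evaluated at $G$. Hence (12) gives

$$
z_{\tau+1}=\chi\Psi(z_\tau)\big[E\hat\Delta_\tau^2+o(1)\big]. \tag{14}
$$

By Lemma 1(i) the bracket is $\asymp1$, with constants independent of $\nu$. Thus $\delta(t+1)\ne0$ and $|\hat\delta(t+1)|_\infty\le CK^{0.27}$. Moreover $\langle m(t+1),1\rangle\to1/2$ and $\langle\hat\delta(t+1),1\rangle\to0$. So the squared distance from $m(t+1)$ to the line through $\hat\delta(t+1)$ is at least $1/4-o(1)>v_0$.

It remains to prove (13) at time $t+1$. Normalize the maximum in it to $1$, and write the sum as $f(G)$, with $f$ a linear combination of members of $\mathcal H$. By (12),

$$
\|f(G)\|^2=\bar Ef^2+O(n^2K^{-1/20})=\bar Ef^2+o(1).
$$

Suppose that the maximum is attained at time $0$. By Lemma 1(i), the averages over $Z$ of all later terms do not depend on $j$. So $\bar Ef^2\ge\nu_0/2$.

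Suppose instead that it is attained at time $\tau+1$. By (13) at time $t$, the vector $a_\tau$ is at distance at least $\nu$ from the span of all the other vectors $a_{\tau'}$ and all the $b_{\tau'}$. On an enlarged probability space we can therefore write $g\,a_\tau\cdot Z=y_0+\nu gZ'$, with $Z'$ independent of $y_0$ and of all the other Gaussian fields. Only the terms of time $\tau+1$ depend on $Z'$. Lemma 1(iii), averaged over $j$, gives $\bar Ef^2\ge c\nu$.

If $\nu$ is small enough, both lower bounds exceed $2\nu^2$, and the induction closes. Equation (14) now holds for all $\tau<T$, which is the first assertion of the theorem.

If $\eta\to0$, then $p=1$ and $s_t\le\eta g=o(g)$ for $t\ge1$. Lemma 1(ii) and (12) give $|a_t|^2\to1/2$ and $a_t\cdot b_t\to0$, uniformly for $t\ge2$. The last part of Lemma 1(ii) then turns (14) into (5).

For (a), note that bounded $\chi$ forces $\eta\to0$. Since $\Psi(z)\le z$, we have $z_t\le Cg^2\vartheta^t$ for some $\vartheta<1$. Since $\Psi(z)/z\ge1/(1+Cz)$, it follows that

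$$
\sum_{t<T}|\ln(\Psi(z_t)/z_t)|=O(\ln^2K)=o(T).
$$

Summing the logarithm of (14) gives the stated rate. Then $D(T)\to0$, because $D(0)\le N$ and $T/\ln N\to\infty$.

For (b), iterating $z_{t+1}\le C\chi\sqrt{z_t}$ from $z_0\le g^2$ gives the upper bound, already for $t\ge\frac12\ln K$. For the lower bound we pass to subsequences. If $\chi\to\infty$, use $z_{t+1}\ge c_1\chi\sqrt{z_t}$, valid for $z_t\ge1$. It preserves $z_t\ge c\chi^2$ when $c\le c_1^2$, and that inequality holds at $t=0$. If $\chi\to\chi_0<\infty$, then $z_0,z_1,z_2\to\infty$. By (5), the sequence never falls below a fixed $z_-$ with $\chi_0\Psi(z_-)>z_-$.

For (c), by time $\frac12\ln K$ the sequence lies in a fixed compact subset of $(0,\infty)$. Compare it from then on with the increasing maps $(1\pm r)\chi_0\Psi$, for small fixed $r$. Their positive fixed points attract all of $(0,\infty)$, and tend to $z_*$ as $r\to0$. ∎

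We turn to the fraction of coupled neurons. For fixed $p<1$, Theorem 1(b) gives $D(t)\ge cN$ throughout the window, even at $\varepsilon=1$. So the minimal critical fraction tends to $1$ for every linking degree covered by the theorem. A time window is indispensable in this question. At $\varepsilon=1$ the networks coincide as soon as all $\xi_i(t)$ equal $1$, and for any $p>0$ this happens after about $p^{-N}$ steps.

The mean-field criterion $\chi=1$ would put the transition at $1-p\asymp N^{-1/2}$ for $d=1$. At this scale only $O(1)$ neurons are both uncoupled and unsaturated, and their contribution does not self-average. Related finite-size effects of saturation in a single network are discussed in [14].

To describe the transition, suppose that

$$
\frac{(1-\varepsilon)^2g}{3\sqrt\pi}\to\chi_1\in[0,\infty),\qquad \frac{(1-p)g}{3\sqrt\pi}\to\chi_2\in(0,\infty).
$$

Let $\{y_k\}$ be a Poisson process on the line with intensity $\lambda=3\chi_2/(\beta\sigma)^2$, and let $\zeta_k$ be independent standard normals. Define

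$$
X=\chi_1+\frac{\beta^2\sigma^2}4\sum_k\frac{\zeta_k^2}{\cosh^4y_k},\qquad \Lambda=E\ln X. \tag{15}
$$

Then $EX=\chi_1+\chi_2=\lim\chi$. Frullani's integral and the Laplace transform of a Poisson sum give the explicit form

$$
\Lambda=\int_0^\infty\frac{\mathrm dw}w\left\{e^{-w}-\exp\left[-w\chi_1-\lambda\int\Big(1-\Big(1+\frac{w\beta^2\sigma^2}{2\cosh^4y}\Big)^{-1/2}\Big)\mathrm dy\right]\right\}.
$$

**Theorem 2.** *Let $d=1$, let the weights be Gaussian, and let $(\ln N)^4\le T\le\sqrt N/(\ln N)^3$.*

*(a) If $\Lambda<0$, then $T^{-1}\ln[D(T)/D(0)]\to\Lambda$ in probability, and the networks synchronize.*

*(b) If $\Lambda>0$, then $\max_{t\le T}P(D(t)<x)\le Cx^c+o(1)$ for each $x>0$, and the networks do not synchronize.*

*Proof.* Again set $\sigma=1$. Take $n=2T+2$ and $w_N=\exp(\ln^2N)$. Construct the $e_k$ as before, without the bound on their entries. When Gram–Schmidt gives zero, choose any new orthogonal direction. By rotation invariance, $G$ has independent standard normal entries, even conditionally on $\xi$.

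Consider the functions

$$
\mu_\varepsilon,\quad\mu_\varepsilon^2,\quad\hat\Delta,\quad\mu_\varepsilon\hat\Delta,\quad\hat\Delta^2,\quad g(1-e^{-w\hat\Delta^2})\qquad(0\le w\le w_N^2).
$$

By Lemma 1(i), each satisfies $E|F|^k\le k!\,C^kg^{k-1}(1+|EF|)$. By Bernstein's inequality, the average of $F(G_j)$ deviates from $EF$ by more than $r(1+|EF|)$ with probability at most $2e^{-cr^2\sqrt N}$, for $r\le1$. On the event $\max_j|G_j|\le N$, a net of $\exp(Cn\ln^2N)=e^{o(\sqrt N)}$ parameters suffices. So with probability tending to one,

$$
N^{-1}\sum_jF(G_j)=EF+o(1)(1+|EF|) \tag{16}
$$

for all these functions and all admissible triples. For $p=1$, this estimate replaces (12) without any need for (13), and extends Theorem 1 to the present window for these networks.

Let $U_t=\{j:\xi_j(t)=0\}$. With probability tending to one, $|U_t|\le C\sqrt N$ for all $t\le T$. Then $\|m(t+1)-\mu_\varepsilon\|=O(N^{-1/4})$, and $s_{t+1}=o(g)$. Note that $\delta(t+1)=(1-\varepsilon)\Delta+\varepsilon1_{U_t}\Delta$. If this vector is nonzero and $|f|_\infty\le1$, the Cauchy–Schwarz inequality gives

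$$
|\langle f,\hat\delta(t+1)\rangle|\le|\langle f,\Delta\rangle|/\|\Delta\|+O(N^{-1/4}).
$$

Take $f=1$ and $f=\mu_\varepsilon$, and use (16) and Lemma 1. By induction, as long as $\delta(t)\ne0$, the triple $(a_t,b_t,s_t)$ is admissible. For $t\ge2$ it also satisfies all the hypotheses of Lemma 1(ii), with deterministic rates.

Let $\mathcal B_t$ be the event that these properties and (16) hold for the fields at time $t$. It is determined by $W$ and $\xi(0),\dots,\xi(t-1)$. Write $P_t,E_t$ for conditioning on these variables. We need three facts, all valid on $\mathcal B_t$.

First, averaging over $\xi(t)$ gives

$$
E_tz_{t+1}=\chi\Psi(z_t)\|\hat\Delta\|^2\le C\min(z_t,\sqrt{z_t}). \tag{17}
$$

Second,

$$
P_t\big(z_{t+1}<\min(1,z_t)/w\big)\le Cw^{-c}\qquad(1\le w\le w_N). \tag{18}
$$

To prove this, put $A_j=\beta^2\Delta_j^2/\min(1,z_t)$, so that $z_{t+1}/\min(1,z_t)\ge\sum_{j\in U_t}A_j$. By Markov's inequality the probability is at most

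$$
e\prod_j\big[1-(1-p)(1-e^{-wA_j})\big]\le\exp\Big[1-(1-p)\sum_j(1-e^{-wA_j})\Big].
$$

Now $(1-p)N/g\to\sqrt\pi\lambda$. By (8), $wA\ge c$ on the region $|y|\le\frac14\ln w$, $1/2\le|\zeta|\le1$. This region has Gaussian probability at least $c(\ln w)/g$. So (16) yields (18).

Third, consider any sequence of such states with $N\to\infty$, $t\ge2$ and $z_t\to z\in[0,\infty)$. Then the conditional law of $z_{t+1}/z_t$ converges to that of

$$
X(z)=\frac1z\Big[\chi_1\Psi(z)+\beta^2\sum_k\Delta(y_k,\sqrt z\,\zeta_k)^2\Big],\qquad X(0)=X. \tag{19}
$$

Indeed, with $A_j=\beta^2\Delta_j^2/z_t$,

$$
z_{t+1}/z_t=(1-\varepsilon)^2\sum_jA_j+(1+o(1))\sum_{j\in U_t}A_j .
$$

The first term tends to $\chi_1\Psi(z)/z$ by (16) and Lemma 1(ii). The Laplace transform of the last sum is the product displayed above, without the factor $e$. Its logarithm is $-(1+o(1))(1-p)\sum_j(1-e^{-wA_j})$. By (16), (8) and dominated convergence, this tends to $-\lambda\int E_\zeta(1-e^{-wA})\,\mathrm dy$. This is the logarithm of the Laplace transform of the Poisson sum in (19).

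Stop the process at the first $t$ at which $\mathcal B_t$ fails or $z_t<\min(1,z_{t-1})/w_N$. By (18), it is stopped by time $T$ with probability $o(1)$. In the moment estimates below, powers of $z_t$ are set to zero once it has stopped.

For $z_t\le1$ put $Y_t=\max(z_{t+1}/z_t,1/w_N)$. By (17) and (18), the variables $(\ln Y_t)^2$ and $Y_t^r$, for small $|r|$, are uniformly integrable under $P_t$. By (19), $E_t\ln Y_t\to\Lambda$ and $E_tY_t^r\to EX^r$ as $N\to\infty$ and $z_t\to0$, for $t\ge2$. In particular $\Lambda$ is finite, and $EX^r=1+r\Lambda+O(r^2)$.

Suppose that $\Lambda>0$. Choose a small $r<0$ with $EX^r<1$. There are $\bar z\in(0,1]$ and $\vartheta<1$ such that $E_tz_{t+1}^r\le\vartheta z_t^r$ whenever $z_t\le\bar z$, $t\ge2$ and $N$ is large. For $z_t>\bar z$, (18) gives $E_tz_{t+1}^r\le C$. It also bounds the first two steps. Hence $\sup_{t\le T}Ez_t^r\le C$, and Markov's inequality proves (b).

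Suppose that $\Lambda<0$, so that $\chi_1<1$. Choose a small $r>0$ with $EX^r<1$, and fix a tolerance $r_0>0$. There is $\bar z\in(0,1]$ such that, for $z_t\le\bar z$, $t\ge2$ and large $N$,

$$
E_tz_{t+1}^r\le z_t^r,\qquad |E_t\ln Y_t-\Lambda|\le r_0 .
$$

Starting from any state at a time $t\ge2$, consider three stages. Stopping counts as a success in each.

1. By (17) and Jensen's inequality, $Ez\le C'$ after $\lceil\ln N\rceil$ steps. So $z\le2C'$ with probability at least $1/2$.
2. For every $z\in[0,2C']$ we have $P(X(z)<(1+\chi_1)/2)>0$. This is because a long interval may contain no Poisson point, while the points outside it have a small mean contribution. By (19) and compactness, a bounded number of further steps brings $z$ below $\bar z/2$ with probability at least $c$.
3. By the maximal inequality for the supermartingale $z_t^r$, the process then never exceeds $\bar z$, with probability at least $1-2^{-r}$.

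After a failure we begin again. So the expected number of times before stopping at which $z_t>\bar z$ is $O(\ln N)$. Each of these steps, and each of the first two, changes $\ln z_t$ by $O(\ln^2N)$. Their total contribution is $o(T)$ in probability.

At all other times the increment is $\ln Y_t$, which has bounded conditional variance and conditional mean within $r_0$ of $\Lambda$. Chebyshev's inequality for martingales gives $|T^{-1}\ln(z_T/z_0)-\Lambda|\le2r_0$ with probability tending to one. Since $r_0$ is arbitrary, (a) follows. ∎

The phase boundary is therefore $\Lambda=0$. By superposition of Poisson processes, $\Lambda$ is continuous and strictly increasing in $\chi_2$, and tends to infinity with it. Jensen's inequality gives $\Lambda<\ln(\chi_1+\chi_2)$. So for each $\chi_1<1$ there is a unique critical value of $\chi_2$, and it is strictly larger than the mean-field value $1-\chi_1$. At $\varepsilon=1$ the minimal critical fraction satisfies

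$$
1-p_c=(1+o(1))\,\lambda_c\,\beta\sigma\sqrt{\pi/N}, \tag{20}
$$

where $\lambda_c$ is the root of $\Lambda=0$ at $\chi_1=0$.

The mean-field value $\lambda_c=3/(\beta\sigma)^2$ can be wrong by an arbitrarily large factor. To see this, let $y_1$ be the Poisson point nearest the origin, so that $E|y_1|=1/(2\lambda)$. From $e^{-4|y|}\le\cosh^{-4}y\le16e^{-4|y|}$ we get, for $\chi_1=0$,

$$
X\ge\tfrac14\beta^2\sigma^2\zeta_1^2e^{-4|y_1|},\qquad E[X\mid y_1]\le\beta^2\sigma^2(4+2\lambda)e^{-4|y_1|}.
$$

Hence $-C\le\Lambda-2\ln(\beta\sigma)+2/\lambda\le\ln(4+2\lambda)$. It follows that $1/\lambda_c=\ln(\beta\sigma)+O(1)$ as $\beta\sigma\to\infty$. At large gain, steeper neurons thus allow more sites to be left uncoupled, whereas mean-field theory predicts fewer.

In summary, the critical intensity for global coupling obeys the power law (6) for a wide class of weights and dilutions, and has no maximum below $1$. The dispersion on both sides of the transition follows the one-dimensional map (5). The critical coupling fraction tends to $1$, and for fully linked Gaussian networks it is given by (20). These results are asymptotic in $N$ and concern the stated time windows, whose exponents we have not optimized. They do not decide the limit $t\to\infty$ at fixed $N$. The boundary for partial coupling with diluted or non-Gaussian synapses also remains open.
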